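\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title[Absolute continuity in periodic tubes and layers]{Absolute continuity in periodic tubes and layers for all but countably many widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet or Neumann Laplacian in a periodically bent and twisted tube with cross-section $\eps\omega$, in any dimension. For every such curve and cross-section, the whole spectrum is shown to be purely absolutely continuous for all admissible widths $\eps$ outside a countable set. Neither thinness nor symmetry is assumed. For thin tubes in $\R^3$ we also obtain absolute continuity up to the energy $c\eps^{-3}$, with no exceptional width; it was previously known within a bounded distance of the first transverse threshold. The first result extends to Dirichlet layers about periodic hypersurfaces whose effective Schr\"odinger operator has no eigenvalue, and in particular to layers about doubly periodic graphs in $\R^3$.
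\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This article is concerned with the spectral type of periodically curved quantum waveguides in dimension three and higher. The question is whether the geometry can trap a particle, that is, whether a spectral band can collapse to an eigenvalue. Such an eigenvalue is called a \emph{flat band}.
\smallskip

For Schr\"odinger operators with a periodic potential, flat bands were ruled out by Thomas \cite{Th}, by means of an estimate at large complex quasimomentum. His method becomes much harder to apply when the principal part of the operator has variable coefficients, as it does in a straightened waveguide. The survey \cite{Ku16} describes the general problem, and the book \cite{EK} gives the background on waveguides.
\smallskip

In the plane, conformal or quasiconformal coordinates remove this difficulty. Periodically curved strips have purely absolutely continuous spectrum by a theorem of Sobolev and Walthoe \cite{SW}, see also \cite{SS}. In higher dimensions there are results for straight cylinders and flat layers with a periodic potential \cite{KF}, and for waveguides with a reflection symmetry \cite{Fr}.

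The case of a periodically curved tube in $\R^3$ was singled out as open by Bentosela, Duclos and Exner \cite{BDE}. They proved that, given $E>0$, a circular tube of sufficiently small radius $\eps$ has absolutely continuous Dirichlet spectrum in
\begin{equation}\label{eq:known}
 [0,\ \mu_1\eps^{-2}+E],
\end{equation}
where $\mu_1\eps^{-2}$ is the lowest eigenvalue of the cross-section. Mamani and Verri \cite[Thm.~1]{MV} extended this to twisted tubes with smooth cross-section. To our knowledge, these are the best results available for a general curve.
\smallskip

Our purpose is to treat all energies, and tubes which need not be thin. Theorem \ref{thm:tube} answers the question for every curve and cross-section, up to a countable set of widths. We do not prove that this set is empty. Theorem \ref{thm:thin} enlarges the interval \eqref{eq:known} for every small width, and Theorem \ref{thm:layer} deals with layers.

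The proofs follow eigenvalues as analytic functions of the width. If flat bands accumulate, then one of them persists for all widths, and it can be examined in the limit $\eps\to0$. Continuing eigenvalue branches into a degenerate geometry, and controlling them by differential inequalities, is a method of Judge \cite{Ju} and of Hillairet and Judge \cite{HJ10,HJ11}, used in \cite{HJ11} to prove generic simplicity. For flat bands, a result with countably many exceptions appeared recently in \cite[Thm.~1.1]{Gen}. It concerns operators $-\nabla\cdot A\nabla$ on $\R^3$ in which one diagonal entry of $A$ is varied. In our problem the only parameter is the width. As it decreases, a branch may cross infinitely many others and approach any transverse threshold, so that the results on \eqref{eq:known} do not suffice.

\subsection{Main results}
Let $n\geq1$ and let $\gamma:\R\to\R^{n+1}$ be a $C^2$ curve with unit speed. Let $e_1,\dots,e_n$ be $C^1$ vector fields along $\gamma$ such that $(\gamma',e_1,\dots,e_n)$ is orthonormal. Bending and twisting are described by the vector $\kappa$ and the antisymmetric matrix $B$ with entries
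\[
 \kappa_i:=\gamma''\cdot e_i,\qquad B_{ij}:=e_i\cdot e_j'.
\]
Given $\omega\subset\R^n$ and a bounded interval $I:=(0,\eps_0)$, the \emph{tube} of width $\eps\in I$ is the image of
\[
 \Phi_\eps:\R\times\omega\to\R^{n+1},\qquad
 \Phi_\eps(s,y):=\gamma(s)+\eps\sum_{j=1}^n y_je_j(s).
\]
We make the following assumptions.
\begin{enumerate}[label=(\Alph*)]
\item $\kappa$ and $B$ are periodic with a common period, which we take as the unit of length.
\item $\omega$ is non-empty, open and bounded. In the Neumann case it is also Lipschitz.
\item $\eps_0\|\kappa\|_\infty\sup_{y\in\omega}|y|<1$, and $\Phi_\eps$ is injective for $\eps\in I$.
\end{enumerate}
Let $H_\eps$ be the non-negative Laplacian in the tube, with either Dirichlet or Neumann boundary conditions, defined through its quadratic form. The flat bands form the set
\[
 \cF:=\{(\eps,\lambda)\in I\times\R:\ \lambda\text{ is an eigenvalue of }H_\eps\}.
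\]

\begin{thm}\label{thm:tube}
Assume {\rm(A)--(C)}. Then $\cF$ has no accumulation point in $I\times\R$. For all but countably many $\eps\in I$, the spectrum of $H_\eps$ is purely absolutely continuous.
\end{thm}

\begin{thm}\label{thm:thin}
Assume {\rm(A)--(C)}. There exist $c>0$ and $\eps_1\in I$ such that, for every $\eps\in(0,\eps_1)$, the spectrum of $H_\eps$ in $[0,c\,\eps^{-2-2/n}]$ is purely absolutely continuous.
\end{thm}

We turn to layers. Let $\Sigma\subset\R^{n+1}$ be a smooth connected hypersurface without boundary, with unit normal $\nu$ and Weingarten map $W:=-d\nu$. The \emph{layer} of half-width $\eps\in I$ is the image of
\[
 \Phi_\eps:\Sigma\times(-1,1)\to\R^{n+1},\qquad \Phi_\eps(x,y):=x+\eps y\,\nu(x).
\]
The assumptions are now the following.
\begin{enumerate}[label=(\Alph*),resume]
\item A group $G\cong\Z^r$, $r\geq1$, of Euclidean isometries preserves $\Sigma$ and $\nu$. It acts freely and properly discontinuously on $\Sigma$, and $X:=\Sigma/G$ is compact.
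\item $\eps_0\sup_\Sigma\|W\|<1$, and $\Phi_\eps$ is injective for $\eps\in I$.
\end{enumerate}
In this setting $H_\eps$ denotes the Dirichlet Laplacian in the layer, and $\cF$ is defined as before. The usual effective operator of a thin layer (see \cite{DEK,KRT}) acts in $L^2(\Sigma)$ as
\begin{equation}\label{eq:eff}
 \cL:=-\Delta_\Sigma+V_0,\qquad V_0:=\tfrac14(\tr W)^2-\tfrac12\tr(W^2).
\end{equation}

\begin{thm}\label{thm:layer}
Assume {\rm(D)} and {\rm(E)}. If $\cL$ has no eigenvalue, then the conclusions of Theorem \ref{thm:tube} hold for the layer. In particular, they hold whenever $n=2$ and $X$ is a torus.
\end{thm}

\begin{rem}
Assumption (A) covers curves invariant under a screw motion as well as under a translation. The last statement of Theorem \ref{thm:layer} covers the graph of any smooth doubly periodic function on $\R^2$, with $r=2$. It also covers surfaces of cylindrical type, such as unduloids and their periodic deformations, with $r=1$.
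\end{rem}

For small $\eps$, the interval \eqref{eq:known} contains only the lowest transverse threshold. The number of thresholds in the interval of Theorem \ref{thm:thin}, counted with multiplicity, is of order $\eps^{-1}$. In Theorems \ref{thm:tube} and \ref{thm:layer}, only finitely many widths in a compact subset of $I$ can have a flat band below a given energy.

\section{Preliminaries}
In \S\ref{ss:forms} we transfer the operators to a fixed domain, and in \S\ref{ss:floquet} we recall what is needed from Floquet theory. In \S\ref{ss:branches} we show that accumulating flat bands produce one that exists for all widths.

Sesquilinear forms are linear in their first argument, and $q[u]:=q(u,u)$. To treat both geometries together, we set $\Sigma:=\R$, $G:=\Z$, $r:=1$ and $X:=\R/\Z$ for tubes, and $\omega:=(-1,1)$ for layers. We denote by $\mu_1\leq\mu_2\leq\cdots$ the eigenvalues of the Laplacian in $\omega$ with the chosen boundary condition, and by $(\chi_j)$ a corresponding orthonormal basis of eigenfunctions.

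\subsection{The quadratic forms}\label{ss:forms}
For a tube, put $h:=1-\eps\,\kappa(s)\cdot y$. By (C), $h$ is bounded from below by a positive constant, uniformly in $\eps\in I$. We have
\[
 \partial_s\Phi_\eps=h\gamma'+\eps\sum_i(By)_ie_i,\qquad \partial_{y_i}\Phi_\eps=\eps e_i .
\]
Thus the Jacobian is $\eps^nh$, and the vector fields $h^{-1}(\partial_s-By\cdot\nabla_y)$ and $\eps^{-1}\partial_{y_i}$ are mapped to an orthonormal frame. Consequently $H_\eps$ is unitarily equivalent to the operator in $L^2(\R\times\omega,h\,ds\,dy)$ with form
\begin{equation}\label{eq:tubeform}
 \int_{\R\times\omega}\Big(h^{-1}|\partial_su-By\cdot\nabla_yu|^2+\eps^{-2}h|\nabla_yu|^2\Big)ds\,dy .
\end{equation}
The form domain is $H^1_0$ or $H^1$, according to the boundary condition.

For a layer we use the normal distance $\rho=\eps y$ and set
\[
 A(x,\rho):=(1-\rho W(x))^{-2},\qquad b(x,\rho):=\tfrac12\log\det(1-\rho W(x)).
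\]
The volume element is $e^{2b}\,dx\,d\rho$, where $dx$ is the surface measure. The squared gradient of a function $\psi$ is $\langle A\nabla_x\psi,\nabla_x\psi\rangle+|\partial_\rho\psi|^2$. Substitute $\psi=\eps^{-1/2}e^{-b}u$ and integrate the cross terms by parts. This shows that $H_\eps$ is unitarily equivalent to the operator in $L^2(\Sigma\times\omega)$ with form
\begin{equation}\label{eq:layerform}
 \int_{\Sigma\times\omega}\Big(\eps^{-2}|\partial_yu|^2+\langle A(x,\eps y)\nabla_xu,\nabla_xu\rangle+V(x,\eps y)|u|^2\Big)dx\,dy
\end{equation}
on $H^1_0(\Sigma\times\omega)$, where
\[
 V:=\operatorname{div}_x(A\nabla_xb)+\langle A\nabla_xb,\nabla_xb\rangle+\partial_\rho^2b+(\partial_\rho b)^2 .
\]
Both $A$ and $V$ are $G$-invariant. They are holomorphic in $\rho$, and bounded uniformly in $x$, in a complex disc of radius larger than $\eps_0$. Since $b=-\frac\rho2\tr W-\frac{\rho^2}4\tr(W^2)+O(\rho^3)$, we have $V(\cdot,0)=V_0$.

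Adding the same constant to all the operators $H_\eps$ and to $\cL$ does not affect Theorem \ref{thm:layer}. We do so without changing the notation, and assume from now on that $V\geq1$ for $\rho\in[-\eps_0,\eps_0]$.

\subsection{The Floquet decomposition}\label{ss:floquet}
Identify $G$ with $\Z^r$ and choose a smooth map $\vartheta:\Sigma\to\R^r$ with $\vartheta(gx)=\vartheta(x)+g$. For tubes we take $\vartheta(s)=s$. In general one can take $\vartheta(x)=\sum_g\beta(g^{-1}x)\,g$, where the translates of $\beta\in C_c^\infty(\Sigma)$ form a partition of unity. The Floquet transform
\[
 u\longmapsto\sum_{g\in G}e^{-ik\cdot\vartheta(gx)}u(gx,y),\qquad k\in[0,2\pi)^r,
\]
turns $\nabla_x$ into $\nabla_k:=\nabla_x+i\nabla_x(k\cdot\vartheta)$, acting on functions on $X\times\omega$. It represents $H_\eps$ as a direct integral of operators $H_\eps(k)$.

The operators $H_\eps(k)$ are defined for all $k\in\R^r$. Their common form domain $\cV$ is $H_0^1(X\times\omega)$ or $H^1(X\times\omega)$, and is compactly embedded in $L^2(X\times\omega)$. We write $q_{\eps,k}$ for the form of $H_\eps(k)$ and $m_\eps$ for the underlying scalar product. For functions, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the unweighted space $L^2(X\times\omega)$.

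For tubes, \eqref{eq:tubeform} gives $m_\eps(u,v)=\langle hu,v\rangle$ and
\begin{equation}\label{eq:qtube}
 q_{\eps,k}(u,v)=\int_{X\times\omega}\Big(h^{-1}(\partial_su+iku-By\cdot\nabla_yu)(\partial_s\bar v-ik\bar v-By\cdot\nabla_y\bar v)+\eps^{-2}h\,\nabla_yu\cdot\nabla_y\bar v\Big).
\end{equation}
For layers, \eqref{eq:layerform} gives $m_\eps(u,v)=\langle u,v\rangle$ and
\begin{equation}\label{eq:qlayer}
\begin{split}
 q_{\eps,k}(u,v)&=\eps^{-2}\langle\partial_yu,\partial_yv\rangle+\ell_{\eps,k}(u,v),\\
 \ell_{\eps,k}(u,v)&:=\int_{X\times\omega}\Big(\langle A(x,\eps y)\nabla_ku,\nabla_kv\rangle+V(x,\eps y)u\bar v\Big).
\end{split}
\end{equation}
In the same way, $\cL$ is the direct integral of the operators $\cL(k)$ with form $\int_X(|\nabla_kf|^2+V_0|f|^2)$ on $H^1(X)$. All these forms are polynomials in $k\in\R^r$, and we extend them as polynomials to $k\in\C^r$.

The following known result applies to $\cL$ and to each $H_\eps$. See \cite{FS} for the first point. The others follow from the analytic Fredholm theorem, see \cite{Th} and \cite[Ch.~4]{Ku93}.

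\begin{prop}\label{prop:floquet}
Let $T(k)$, $k\in\R^r$, be self-adjoint operators in a Hilbert space $\cH$. Assume that they are associated with closed semi-bounded forms $t_k$ whose common domain $\cV$ is compactly embedded in $\cH$. Assume also that $t_k-t_0$ is a polynomial in $k$ whose coefficients are forms bounded by $C(\|u\|_\cV\|v\|_\cH+\|u\|_\cH\|v\|_\cV)$. Then $T:=\int^\oplus_{[0,2\pi)^r}T(k)\,dk$ has the following properties.
\begin{enumerate}
\item\label{it:sc} $T$ has no singular continuous spectrum.
\item\label{it:real} A number $\lambda$ is an eigenvalue of $T$ if and only if $\lambda\in\Sp T(k)$ for all $k\in\R^r$.
\item\label{it:complex} In that case, for every $k\in\C^r$ there is $u\in\cV\setminus\{0\}$ such that $t_k(u,v)=\lambda\langle u,v\rangle_\cH$ for all $v\in\cV$.
\end{enumerate}
\end{prop}

\subsection{Eigenvalue branches}\label{ss:branches}
For $k\in\R^r$ set
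\[
 \cS_k:=\{(\eps,\lambda)\in I\times\R:\ \lambda\in\Sp H_\eps(k)\}.
\]
By Proposition \ref{prop:floquet}, $\cF=\bigcap_{k\in\R^r}\cS_k$.

\begin{defin}
A \emph{$k$-branch} is a real-analytic function $\lambda:I\to\R$ whose graph is contained in $\cS_k$.
\end{defin}

\begin{prop}\label{prop:branches}
Let $k\in\R^r$. The set $\cS_k$ is closed in $I\times\R$, and near each of its points it is covered by the graphs of finitely many $k$-branches. If $\lambda$ is a $k$-branch and $z(\eps):=\eps^2\lambda(\eps)$, then for each $\eps\in I$ there is an eigenfunction $u$ of $H_\eps(k)$, with eigenvalue $\lambda(\eps)$ and $m_\eps[u]=1$, such that
\begin{equation}\label{eq:HF}
 z'(\eps)=\big(\partial_\eps(\eps^2q_{\eps,k})\big)[u]-z(\eps)\,(\partial_\eps m_\eps)[u].
\end{equation}
\end{prop}

\begin{proof}
The forms $q_{\eps,k}\geq0$ and $m_\eps$ are bounded on $\cV$ and depend analytically on $\eps\in I$ in norm. Their sum is coercive on $\cV$, locally uniformly in $\eps$. Let $Q_\eps$ and $R_\eps$ be the bounded operators on $\cV$ which represent $q_{\eps,k}+m_\eps$ and $m_\eps$. Then
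\[
 K_\eps:=Q_\eps^{-1/2}R_\eps Q_\eps^{-1/2}
\]
is an analytic family of compact self-adjoint operators. A number $\lambda\geq0$ is an eigenvalue of $H_\eps(k)$, with eigenfunction $u$, exactly when $(1+\lambda)^{-1}$ is an eigenvalue of $K_\eps$, with eigenvector $Q_\eps^{1/2}u$. In particular $\cS_k$ is closed.

By Rellich's theorem \cite[Ch.~VII, \S\S1.3 and 3.1]{Kat}, near each of its points $\cS_k$ is the union of the graphs of finitely many analytic functions of $\eps$, and these admit analytic eigenfunctions. We call them local branches. For a local branch, \eqref{eq:HF} follows by differentiating $\eps^2q_{\eps,k}(u_\eps,v)=z(\eps)m_\eps(u_\eps,v)$ and then taking $v=u_\eps$.

Let now $\lambda$ be analytic on an open interval $J\subset I$, with graph in $\cS_k$. On a small compact interval about any point of $J$, it agrees with one of the local branches at infinitely many points, and hence identically. So \eqref{eq:HF} holds on $J$. For each compact $I'\subset I$, the eigenfunction satisfies $\|u\|_\cV^2\leq C(1+z)$ on $J\cap I'$, and therefore $|z'|\leq C(1+z)$ there.

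Suppose that an endpoint $\eps_*$ of $J$ belongs to $I$. By Gronwall's lemma, $\lambda$ has a finite limit $\lambda_*$ at $\eps_*$, and $(\eps_*,\lambda_*)\in\cS_k$. As above, on one side of $\eps_*$ the function $\lambda$ coincides with a local branch through that point. It therefore extends analytically beyond $\eps_*$, with graph in $\cS_k$. It follows that the maximal such extension of a local branch is defined on all of $I$.
\end{proof}

\begin{prop}\label{prop:persist}
If $\cF$ has an accumulation point in $I\times\R$, then there is a function $\lambda:I\to\R$ which is a $k$-branch for every $k\in\R^r$.
\end{prop}

\begin{proof}
Let $(\eps_i,\lambda_i)$ be distinct points of $\cF$ converging to a point of $I\times\R$. The limit lies in every $\cS_k$. By Proposition \ref{prop:branches}, after passing to a subsequence, all these points lie on the graph of a single $0$-branch $\lambda$. In particular the $\eps_i$ are distinct.

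Fix $k\in\R^r$. Infinitely many points of the subsequence lie on the graph of a single $k$-branch $\tilde\lambda$. The analytic functions $\lambda$ and $\tilde\lambda$ agree on a set which accumulates in $I$, so they are equal.
\end{proof}

\section{Proof of the main results}
Theorem \ref{thm:thin} is proved in \S\ref{ss:thin}, and Theorem \ref{thm:tube} is deduced from it in \S\ref{ss:tube}. For layers, we find the asymptotics of every branch in \S\ref{ss:asymp}, study the effective operator in \S\ref{ss:torus}, and conclude in \S\ref{ss:layer}.

\subsection{Proof of Theorem \ref{thm:thin}}\label{ss:thin}
We use Thomas's method with a quasimomentum of finite size. It is chosen so as to shift the energy into a gap of the transverse spectrum.

Let $N(t):=\#\{j:\mu_j\leq t\}$. Under (B) we have the Weyl bound
\begin{equation}\label{eq:weyl}
 N(t)\leq C t^{n/2},\qquad t\geq1 .
\end{equation}
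In the Dirichlet case this follows by enclosing $\omega$ in a cube, so no regularity of $\omega$ is needed.

Let $Z\geq1$, and suppose that $\lambda$ is an eigenvalue of $H_\eps$ with $z:=\eps^2\lambda\leq Z$. The numbers $\mu_j$ cut $[2Z,3Z]$ into at most $N(3Z)+1$ intervals. The midpoint $M$ of the longest one satisfies
\begin{equation}\label{eq:gap}
 |\mu_j-M|\geq\delta:=\frac{Z}{2(N(3Z)+1)}\qquad\text{for all }j .
\end{equation}
Put $\tau:=\sqrt{M-z}$. Then $M/2\leq\tau^2\leq M$ and $\delta\leq M$. We equip $\cV$ with the norm given by
\[
 \|u\|_M^2:=\eps^2\|\partial_su\|^2+\|\nabla_yu\|^2+M\|u\|^2 .
\]

Take $k=i\tau/\eps$ in \eqref{eq:qtube}. For the straight tube, $\eps^2q_{\eps,k}-zm_\eps$ would be
\[
 p(u,v):=\int_{X\times\omega}\Big((\eps\partial_su-\tau u)(\eps\partial_s\bar v+\tau\bar v)+\nabla_yu\cdot\nabla_y\bar v-zu\bar v\Big).
\]
In general we have $|h^{\pm1}-1|\leq C\eps$ and $|\eps By\cdot\nabla_yu|\leq C\eps|\nabla_yu|$. Since $\tau^2\leq M$ and $z\leq M$, it follows that
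\begin{equation}\label{eq:remainder}
 \big|\eps^2q_{\eps,k}(u,v)-zm_\eps(u,v)-p(u,v)\big|\leq C_0\,\eps\,\|u\|_M\|v\|_M,
\end{equation}
where $C_0>0$ depends only on $\kappa$, $B$, $\omega$ and $\eps_0$.

The form $p$ and the norm $\|\cdot\|_M$ are diagonal in the orthonormal basis $e^{i\xi s/\eps}\chi_j(y)$, where $\xi\in2\pi\eps\Z$ and $j\geq1$. The diagonal entries of $p$ and of $\|\cdot\|_M^2$ are, respectively,
\[
 \sigma_{\xi,j}=\xi^2+\mu_j-M+2i\tau\xi,\qquad w_{\xi,j}=\xi^2+\mu_j+M .
\]
We claim that
\begin{equation}\label{eq:symbol}
 |\sigma_{\xi,j}|\geq\frac{\delta}{6M}\,w_{\xi,j}.
\end{equation}
If $\xi^2+\mu_j\geq2M$, then $\Re\sigma_{\xi,j}\geq w_{\xi,j}/3$, which is enough. Otherwise $w_{\xi,j}\leq3M$, and it suffices to show that $|\sigma_{\xi,j}|\geq\delta/2$. For $\xi^2\leq\delta/2$, \eqref{eq:gap} gives $|\Re\sigma_{\xi,j}|\geq\delta/2$. For $\xi^2>\delta/2$, we have $|\Im\sigma_{\xi,j}|\geq\sqrt{M\delta}\geq\delta$. This proves \eqref{eq:symbol}.

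By Point \eqref{it:complex} of Proposition \ref{prop:floquet}, there is $u\in\cV\setminus\{0\}$ such that $\eps^2q_{\eps,k}(u,v)=zm_\eps(u,v)$ for all $v\in\cV$. Let $u_{\xi,j}$ be its coefficients, and let $v$ have coefficients $u_{\xi,j}\sigma_{\xi,j}/|\sigma_{\xi,j}|$. Then $v\in\cV$ and $\|v\|_M=\|u\|_M$. By \eqref{eq:symbol} and \eqref{eq:remainder},
\[
 \frac{\delta}{6M}\|u\|_M^2\leq\sum_{\xi,j}|\sigma_{\xi,j}||u_{\xi,j}|^2=p(u,v)\leq C_0\eps\|u\|_M^2 .
\]
Using $M\leq3Z$ and \eqref{eq:weyl}, we obtain
\[
 \eps\geq\frac1{36\,C_0\,(N(3Z)+1)}\geq c_0Z^{-n/2},
\]
with $c_0>0$ independent of $\eps$ and $Z$.

For $\eps<c_0/2$ we may choose $Z=(c_0/(2\eps))^{2/n}\geq1$, and the last inequality becomes $\eps\geq2\eps$. Hence $H_\eps$ has no eigenvalue $\lambda\leq(c_0/2)^{2/n}\eps^{-2-2/n}$. Point \eqref{it:sc} of Proposition \ref{prop:floquet} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:tube}}\label{ss:tube}
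We first check that every branch eventually enters the range of Theorem \ref{thm:thin}.

\begin{prop}\label{prop:bounded}
For a tube, let $k\in\R$ and let $\lambda$ be a $k$-branch. Then $\lambda(\eps)=O(\eps^{-2})$ as $\eps\to0$.
\end{prop}

\begin{proof}
Since $\eps\partial_\eps h=h-1$, we have
\[
 \partial_\eps(\eps^2h^{-1})=\eps(1+h)h^{-2}>0 .
\]
So the first term of \eqref{eq:qtube} makes a non-negative contribution to \eqref{eq:HF}. Moreover $|\partial_\eps h|\leq Ch$, uniformly in $\eps\in I$. With $z=\eps^2\lambda$ and $u$ as in Proposition \ref{prop:branches}, we get
\[
 z'\geq-C\int_{X\times\omega}h|\nabla_yu|^2-Cz\geq-2Cz .
\]
Thus $e^{2C\eps}z(\eps)$ is non-negative and non-decreasing, and $z$ stays bounded as $\eps\to0$.
\end{proof}

Suppose that $\cF$ has an accumulation point in $I\times\R$, and let $\lambda$ be given by Proposition \ref{prop:persist}. Then $\lambda(\eps)$ is an eigenvalue of $H_\eps$ for every $\eps\in I$. By Proposition \ref{prop:bounded}, $\lambda(\eps)\leq c\eps^{-2-2/n}$ for small $\eps$, which contradicts Theorem \ref{thm:thin}.

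Hence $\cF$ meets each compact subset of $I\times\R$ in a finite set, and is countable. If $\eps$ is not in the projection of $\cF$ onto $I$, then $H_\eps$ has no eigenvalue. By Proposition \ref{prop:floquet}, its spectrum is purely absolutely continuous. \qed

\subsection{Asymptotics of the branches in a layer}\label{ss:asymp}
For layers the argument of \S\ref{ss:thin} is not available, because the metric of $\Sigma$ remains variable in the thin limit. We show instead that the effective operator governs every branch. Here $\mu_j=(j\pi/2)^2$, and these eigenvalues are simple.

\begin{prop}\label{prop:asymp}
For a layer, let $k\in\R^r$ and let $\lambda$ be a $k$-branch. There exist $j\geq1$ and $\eta_0\in\Sp\cL(k)$ such that
\begin{equation}\label{eq:asymp}
 \lambda(\eps)=\frac{\mu_j}{\eps^2}+\eta_0+o(1),\qquad\eps\to0 .
\end{equation}
\end{prop}

\begin{proof}
Write $\ell_\eps:=\ell_{\eps,k}$, and note that \eqref{eq:qlayer} also defines $\ell_0$. Constants may depend on $k$ and on the branch, but not on $\eps$. The coefficient $A$ is uniformly positive, $V\geq1$, and both have bounded derivatives in $\rho$. Therefore the forms $\ell_\eps$, $0\leq\eps<\eps_0$, are uniformly comparable, and
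\begin{equation}\label{eq:ell}
 |(\partial_\eps\ell_\eps)[u]|\leq C\ell_\eps[u],\qquad
 |(\ell_\eps-\ell_0)(u,v)|\leq C\eps\,\ell_\eps[u]^{1/2}\ell_0[v]^{1/2}.
\end{equation}
Let $z=\eps^2\lambda$, let $u_\eps$ be the normalized eigenfunction from Proposition \ref{prop:branches}, and set $P(\eps):=\ell_\eps[u_\eps]\geq0$. The eigenvalue equation is
\begin{equation}\label{eq:eigen}
 \langle\partial_yu_\eps,\partial_yv\rangle+\eps^2\ell_\eps(u_\eps,v)=z\langle u_\eps,v\rangle,\qquad v\in\cV .
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
 z=\|\partial_yu_\eps\|^2+\eps^2P .
\end{equation}

\emph{Step 1: choice of the threshold.}
By \eqref{eq:HF} and \eqref{eq:ell},
\begin{equation}\label{eq:zprime}
 z'=2\eps P+\eps^2(\partial_\eps\ell_\eps)[u_\eps]\geq\eps(2-C\eps)P .
\end{equation}
So $z$ is non-decreasing near $0$. By \eqref{eq:energy} it has a finite limit $z_0\geq\mu_1$ as $\eps\to0$. Define $j$ by $\mu_j\leq z_0<\mu_{j+1}$, and put
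\[
 \eta(\eps):=\frac{z(\eps)-\mu_j}{\eps^2}=\lambda(\eps)-\frac{\mu_j}{\eps^2}.
\]
In the rest of the proof $\eps$ is small. Then $\eta\geq0$, and $z\leq(1-\delta)\mu_{j+1}$ for a fixed $\delta>0$.

\smallskip
\emph{Step 2: the higher transverse modes.}
We separate these modes and absorb the coupling by means of the transverse gap, as is done at the first threshold in \cite{DE,BKO}. Let $w$ be the orthogonal projection of $u_\eps$ onto the modes $\chi_i$ with $i>j$. This projection preserves $\cV$. It is also orthogonal for the form $\langle\partial_y\cdot,\partial_y\cdot\rangle$, and for $\ell_0$, whose coefficients do not depend on $y$. Taking $v=w$ in \eqref{eq:eigen} and using \eqref{eq:ell}, we find
\begin{align*}
 \|\partial_yw\|^2-z\|w\|^2+\eps^2\ell_0[w]
 &=-\eps^2(\ell_\eps-\ell_0)(u_\eps,w)\\
 &\leq C\eps^3P^{1/2}\ell_0[w]^{1/2}
 \leq\eps^2\ell_0[w]+\tfrac14C^2\eps^4P .
\end{align*}
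Since $\|\partial_yw\|^2\geq\mu_{j+1}\|w\|^2$, we have $\|\partial_yw\|^2-z\|w\|^2\geq\delta\|\partial_yw\|^2$. Hence $\|\partial_yw\|^2\leq C_1\eps^4P$. The function $u_\eps-w$ contains only the first $j$ modes, so that
\[
 \|\partial_yu_\eps\|^2\leq\mu_j+C_1\eps^4P .
\]
Together with \eqref{eq:energy}, this gives
\begin{equation}\label{eq:D}
 D(\eps):=(1+C_1\eps^2)P(\eps)-\eta(\eps)\geq0 .
\end{equation}

\smallskip
\emph{Step 3: convergence of $\eta$.}
We have $\eps\eta'=z'/\eps-2\eta$. By \eqref{eq:zprime} and \eqref{eq:D}, there is $C_2>0$ such that
\[
 \eps\eta'\geq\frac{2-C\eps}{1+C_1\eps^2}(\eta+D)-2\eta
 \geq(2-C_2\eps)(\eta+D)-2\eta\geq D-C_2\eps\eta ,
\]
provided that $C_2\eps\leq1$. Therefore
\begin{equation}\label{eq:mono}
 \big(e^{C_2\eps}\eta\big)'\geq\frac{D}{\eps}\geq0 .
\end{equation}
As $\eta\geq0$, it follows that $\eta$ has a finite limit $\eta_0$ when $\eps\to0$. This is \eqref{eq:asymp}, and in particular $z_0=\mu_j$.

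Furthermore $\liminf_{\eps\to0}D=0$. Indeed, if $D$ were bounded from below by a positive constant near $0$, then \eqref{eq:mono} would force $\eta\to-\infty$. By \eqref{eq:D}, there is thus a sequence $\eps_i\to0$ along which $P$ is bounded.

\smallskip
\emph{Step 4: identification of the limit.}
By \eqref{eq:energy} and the bound on $P(\eps_i)$, the sequence $(u_{\eps_i})$ is bounded in $\cV$. After extraction, it converges weakly in $\cV$ and strongly in $L^2$ to some $u_0$ with $\|u_0\|=1$. Rewrite \eqref{eq:eigen} as
\begin{equation}\label{eq:eigen2}
 \langle\partial_yu_\eps,\partial_yv\rangle-\mu_j\langle u_\eps,v\rangle
 =\eps^2\big(\eta(\eps)\langle u_\eps,v\rangle-\ell_\eps(u_\eps,v)\big).
\end{equation}
For fixed $v$, the right-hand side tends to zero along the sequence. Hence $\langle\partial_yu_0,\partial_yv\rangle=\mu_j\langle u_0,v\rangle$ for all $v\in\cV$. This means that $u_0=f\otimes\chi_j$ with $f\in H^1(X)\setminus\{0\}$.

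Finally take $v=\phi\otimes\chi_j$ with $\phi\in H^1(X)$. The left-hand side of \eqref{eq:eigen2} then vanishes for every $\eps$, so that $\ell_\eps(u_\eps,v)=\eta(\eps)\langle u_\eps,v\rangle$. Passing to the limit with the help of \eqref{eq:ell}, we obtain
\[
 \int_X\big(\langle\nabla_kf,\nabla_k\phi\rangle+V_0f\bar\phi\big)=\eta_0\int_Xf\bar\phi .
\]
Thus $\eta_0$ is an eigenvalue of $\cL(k)$.
\end{proof}

\subsection{The effective operator over a torus}\label{ss:torus}
The next statement follows from the classical combination of conformal coordinates and Thomas's estimate; see \cite{Mo,SS,Ku16} for two-dimensional results of this kind. We give the short argument, which treats $r=1$ and $r=2$ together.

\begin{prop}\label{prop:torus}
If $n=2$ and $X$ is a torus, then $\cL$ has no eigenvalue.
\end{prop}

\begin{proof}
By uniformization, we may write $X=\R^2/\Lambda$ with the metric $\varrho(x)|dx|^2$, where $\Lambda$ is a lattice and $\varrho>0$ is smooth. Let $\Lambda^*:=\{\xi\in\R^2:\xi\cdot\Lambda\subset2\pi\Z\}$.

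The closed one-form $d\vartheta_1$ descends to $X$. Its periods are integers, and they are not all zero because $\Sigma$ is connected. Hence $d\vartheta_1=a\cdot dx+d\varphi$, with $\varphi\in C^\infty(X)$ and $2\pi a\in\Lambda^*\setminus\{0\}$. Rotate the coordinates so that $a=(|a|,0)$. The lattice $\Lambda^*$ has a basis whose first vector is parallel to $a$. So there is $\delta>0$ such that $\xi_2\in\delta\Z$ for all $\xi\in\Lambda^*$.

Suppose that $\eta_0$ is an eigenvalue of $\cL$. Let $\tau\in\delta(\N+\frac12)$ and $k=(i\tau/|a|,0,\dots,0)$, and let $f\neq0$ be given by Point \eqref{it:complex} of Proposition \ref{prop:floquet}. The gradient part of the form is conformally invariant in dimension two. Therefore $F:=e^{-\tau\varphi/|a|}f$ solves
\[
 -\big((\partial_1-\tau)^2+\partial_2^2\big)F=\varrho\,(\eta_0-V_0)F\qquad\text{on }\R^2/\Lambda .
\]
For $\xi\in\Lambda^*$, the symbol of the operator on the left satisfies
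\[
 \big|(\xi_1+i\tau)^2+\xi_2^2\big|
 =\big|\xi_1+i(\tau+\xi_2)\big|\,\big|\xi_1+i(\tau-\xi_2)\big|
 \geq|\tau^2-\xi_2^2|\geq\frac{\tau\delta}2 .
\]
Parseval's identity gives $\tau\delta/2\leq\|\varrho(\eta_0-V_0)\|_\infty$, which is false for large $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:layer}}\label{ss:layer}
Suppose that $\cF$ has an accumulation point in $I\times\R$. By Proposition \ref{prop:persist}, one function $\lambda$ is a $k$-branch for every $k\in\R^r$. Apply Proposition \ref{prop:asymp} for each $k$. The numbers $\mu_j$ and $\eta_0$ in \eqref{eq:asymp} are determined by the function $\lambda$, so they do not depend on $k$. Thus
\[
 \eta_0\in\Sp\cL(k)\qquad\text{for all }k\in\R^r,
\]
and $\eta_0$ is an eigenvalue of $\cL$ by Point \eqref{it:real} of Proposition \ref{prop:floquet}.

Consequently, if $\cL$ has no eigenvalue, then $\cF$ has no accumulation point in $I\times\R$. Absolute continuity outside a countable set of widths follows as in \S\ref{ss:tube}. Proposition \ref{prop:torus} gives the last statement of the theorem. \qed

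\begin{thebibliography}{99}

\bibitem{Gen} \emph{Absence of flat bands for generic periodic tensors}, preprint (2026), arXiv:2612.10563.

\bibitem{BDE} F. Bentosela, P. Duclos and P. Exner, \emph{Absolute continuity in periodic thin tubes and strongly coupled leaky wires}, Lett. Math. Phys. \textbf{65} (2003), arXiv:math/0307188.

\bibitem{BKO} W. Borrelli, N. Kerraoui and T. Ourmi\`eres-Bonafos, \emph{Spectral asymptotics for two-dimensional Dirac operators in thin waveguides}, arXiv preprint (2022).

\bibitem{DE} P. Duclos and P. Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995).

\bibitem{DEK} P. Duclos, P. Exner and D. Krej\v{c}i\v{r}\'{\i}k, \emph{Bound states in curved quantum layers}, Comm. Math. Phys. \textbf{223} (2001).

\bibitem{EK} P. Exner and H. Kova\v{r}\'{\i}k, \emph{Quantum Waveguides}, Springer, 2015.

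\bibitem{FS} N. Filonov and A. V. Sobolev, \emph{Absence of the singular continuous component in spectra of analytic direct integrals}, J. Math. Sci. \textbf{136} (2006).

\bibitem{Fr} L. Friedlander, \emph{Absolute continuity of the spectra of periodic waveguides}, Contemp. Math. \textbf{339} (2003).

\bibitem{HJ10} L. Hillairet and C. Judge, \emph{The eigenvalues of the Laplacian on domains with small slits}, Trans. Amer. Math. Soc. \textbf{362} (2010), arXiv:0802.2597.

\bibitem{HJ11} L. Hillairet and C. Judge, \emph{Spectral simplicity and asymptotic separation of variables}, Comm. Math. Phys. \textbf{302} (2011).

\bibitem{Ju} C. Judge, \emph{Tracking eigenvalues to the frontier of moduli space II: Limits for eigenvalue branches}, Geom. Funct. Anal. \textbf{12} (2002), arXiv:math/0104066.

\bibitem{KF} I. Kachkovskii and N. Filonov, \emph{Absolute continuity of the spectrum of the periodic Schr\"odinger operator in a layer and in a smooth cylinder}, J. Math. Sci. \textbf{178} (2011).

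\bibitem{Kat} T. Kato, \emph{Perturbation Theory for Linear Operators}, Classics in Mathematics, Springer, 1995.

\bibitem{KRT} D. Krej\v{c}i\v{r}\'{\i}k, N. Raymond and M. Tu\v{s}ek, \emph{The magnetic Laplacian in shrinking tubular neighborhoods of hypersurfaces}, J. Geom. Anal. \textbf{25} (2015).

\bibitem{Ku93} P. Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.

\bibitem{Ku16} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016).

\bibitem{MV} C. R. Mamani and A. A. Verri, \emph{Absolute continuity and band gaps of the spectrum of the Dirichlet Laplacian in periodic waveguides}, Bull. Braz. Math. Soc. \textbf{49} (2018), arXiv:1508.02574.

\bibitem{Mo} A. Morame, \emph{Absence of singular spectrum for a perturbation of a two-dimensional Laplace--Beltrami operator with periodic electromagnetic potential}, J. Phys. A \textbf{31} (1998).

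\bibitem{SS} E. Shargorodsky and A. V. Sobolev, \emph{Quasiconformal mappings and periodic spectral problems in dimension two}, J. Anal. Math. \textbf{91} (2003).

\bibitem{SW} A. V. Sobolev and J. Walthoe, \emph{Absolute continuity in periodic waveguides}, Proc. London Math. Soc. \textbf{85} (2002).

\bibitem{Th} L. E. Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973).

\end{thebibliography}

\end{document}
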